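\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm i}
\newcommand{\tf}{\tilde f}
\newcommand{\tg}{\tilde g}
\newcommand{\tA}{\tilde A}
\newcommand{\tB}{\tilde B}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\re}{\operatorname{Re}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[The Gevrey order of normal forms]{The optimal Gevrey order of normal forms for hypersurfaces of finite type in $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast Kol\'a\v r's formal normal form of a real analytic hypersurface of finite type $k\ge4$ in $\mathbb C^2$ can diverge. The normal form and the normalizing transformation are Gevrey series of order $\frac{k-2}2$ for even $k$ and of order $\frac{k-2}2-\frac1{2k}$ for odd $k$. For pseudoconvex hypersurfaces the order is $\frac{k-2}{k+2}$. All three bounds are optimal.
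\end{abstract}
\maketitle

\section{Introduction}

The normal form of Chern and Moser ([CM]) was extended to all hypersurfaces of finite type in $\mathbb C^2$ by M. Kol\'a\v r ([Ko1]). Together with the convergence of formal equivalences ([BER]), his construction solves the local equivalence problem. It produces formal power series, however, and gives no bound on their coefficients. The purpose of this paper is to find the best such bound.

We begin by stating the problem. A formal power series is \emph{Gevrey of order} $s\ge0$ if its coefficients of total degree $n$ are bounded by $C^{n+1}(n!)^s$ for some $C$. Order zero means convergence, and each of these classes is closed under composition and inversion of formal maps. We ask for the least $s$ such that the normal form of every real analytic hypersurface of type $k$ is Gevrey of order $s$. For $k\ge4$ the answer is
\begin{equation}\label{sk}
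s_k=\frac{k-2}2\quad(k\text{ even}),\qquad s_k=\frac{k-2}2-\frac1{2k}\quad(k\text{ odd}).
\end{equation}
Among pseudoconvex hypersurfaces it is $\frac{k-2}{k+2}$, which is less than one for every type. The same numbers are optimal for the normalizing transformations.

Earlier work concerns the alternative between convergence and divergence. Kol\'a\v r gave two families of hypersurfaces with divergent normal form in [Ko2]. Kossovskiy and Zaitsev obtained convergent normal forms, with modified conditions, for type three ([KZ1]), and more generally when the type is constant along a curve transverse to the complex tangent ([KZ2]). We therefore leave type three aside. The subject is surveyed in [KKZ]. To our knowledge, no general upper bound for the series of [Ko1] has been published.

Two of our tools come from elsewhere. Removing a finite jet and solving for the remainder in a Banach space of Gevrey series is the method of Malgrange ([M]); see [S] for related estimates in normal form problems. The passage from a linearized problem to almost every member of a family, through polynomial dependence on parameters, goes back to Ilyashenko and P\'erez-Marco ([PM]).

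Section 2 recalls the normal form and linearizes it. In Section 3 we bound the Gevrey order by a number read off from the low order terms (Corollary \ref{indiv}). This suffices for even types and for pseudoconvex hypersurfaces. For odd types the worst term cancels by a symmetry, and Section 4 uses this to gain $\frac1{2k}$ (Proposition \ref{odd}). Section 5 gives the matching lower bounds.

The main result is Theorem \ref{main} in Section 6. There we also show that for even $k$ the order $s_k$ is the typical one (Corollary \ref{typical}). We do not determine the best order for every individual model.

\section{Normal forms and their linearization}

We use coordinates $z$ and $w=u+\ii v$, and write $\chi$ for $\bar z$. The variables $z,\chi$ have weight $1$, and $u,w$ have weight $k$. Throughout, $k\ge4$. A hypersurface of type $k$ can be written as $v=F(z,\chi,u)$, with
\begin{equation}\label{F}
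F=P(z,\chi)+\sum_{i,j}Z_{ij}(u)z^i\chi^j,\qquad P=\sum_{j=l}^{k-l}a_jz^j\chi^{k-j}.
\end{equation}
Here $1\le l\le\frac k2$, $a_l=1$, $a_j=\overline{a_{k-j}}$, and all terms of $F-P$ have weight greater than $k$. The model $P$ is \emph{circular} if $k=2l$. It is \emph{tubular} if it is linearly equivalent to $\frac1k[(z+\chi)^k-z^k-\chi^k]$, and then it is taken in this form. Otherwise it is \emph{generic}.

\begin{definition}[{[Ko1]}]\label{nf}
For $l<\frac k2$, the series $F$ is in normal form if
$$Z_{j0}=0\ \ (j\ge1),\qquad Z_{k-l+j,l}=0\ \ (j\ge0),\qquad Z_{2k-2l,2l}=0,$$
and, in the generic and the tubular case respectively,
\begin{equation}\label{pi0}
\sum_{j=1}^{k-2}(j+1)\bar a_{j+1}Z_{j,k-1-j}=0\qquad\text{or}\qquad\re Z_{k-2,1}=\re Z_{k,k-1}=0.
\end{equation}
In the circular case the conditions are $Z_{j0}=Z_{l+j,l}=0$ for $j\ge0$ and $Z_{2l,2l}=Z_{3l,3l}=Z_{2l,2l-1}=0$.
\end{definition}

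Consider transformations $T=(z+f,w+g)$ in which $f$ has terms of weight $>1$ and $g$ has terms of weight $>k$, with $\re g_{ww}(0)=0$ in the circular case. By [Ko1, Propositions 3.3 and 4.2], exactly one such $T$ takes $F$ into a normal form, which we denote by $F^*$.

We shall allow $F-P$ to have complex coefficients. The conjugates of $f,g$ are then replaced by independent series $\tf,\tg$, and $\X$ denotes the space of quadruples $X=(f,g,\tf,\tg)$ normalized as above. The transformation rule is
\begin{equation}\label{rule}
F^*\Big(z+f,\ \chi+\tf,\ u+\frac{g+\tg}2\Big)=F+\frac{g-\tg}{2\ii},
\end{equation}
where $f,g$ are evaluated at $(z,u+\ii F)$ and $\tf,\tg$ at $(\chi,u-\ii F)$. Each condition of Definition \ref{nf} is imposed together with its conjugate, $\overline{Z_{ij}}$ being read as $Z_{ji}$. We write the resulting linear conditions as $\pi(F^*-P)=0$. For $l<\frac k2$ we split $\pi=(\pi',\pi_0)$, where $\pi_0$ stands for \eqref{pi0}.

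With the same arguments as in \eqref{rule}, put
$$L_FX=F_zf+F_\chi\tf+\tfrac12(F_u+\ii)g+\tfrac12(F_u-\ii)\tg .$$
Write $f=\sum f_j(w)z^j$, and similarly for the other components. The coefficient of $z^i\chi^j$ in a series $E$ is denoted by $E_{ij}(u)$. For $E=L_PX$ and $j\ge1$, Taylor's formula gives
\begin{equation}\label{e1}
E_{j0}=\tfrac\ii2g_j+\iota_j\tf_0,\qquad E_{k-l+j,l}=(k-l)f_{j+1}-\tfrac12g_j'-\ii\iota_j\tf_0',
\end{equation}
where $\iota_j=1$ if $l=1$ and $j=k-1$, and $\iota_j=0$ otherwise. Next, with $a_j=0$ for $j<l$,
\begin{equation}\label{e2}
\begin{aligned}
E_{k-l,l}&=(k-l)f_1+l\tf_1-\tfrac12(g_0+\tg_0)',\\
E_{2k-2l,2l}&=\ii(k-l)f_1'-\ii l\tf_1'-\tfrac\ii4(g_0-\tg_0)''+a_{k-2l}\big((k-2l)f_{k+1}-\tfrac12g_k'\big).
\end{aligned}
\end{equation}
Each formula has a conjugate, which is always understood to be included. The remaining equations depend on the model.

The nonharmonic part of $E$ of degree $k-1$ in $z,\chi$ is that of $P_zf_0+P_\chi\tf_0$. In the generic case it follows that $\pi_0E=\Sigma_0(f_0,\tf_0)$, where $\Sigma_0$ is an invertible Gram matrix. In the tubular case
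\begin{equation}\label{e3}
E_{k-2,1}=(k-1)(f_0+\tf_0),\qquad E_{k,k-1}=\ii C_1f_0'-\ii C_2\tf_0'+f_k-\tfrac12g_{k-1}',
\end{equation}
with $C_1,C_2>0$. After $f_k$ and $g_{k-1}$ are eliminated by \eqref{e1}, the unknowns enter $E_{k,k-1}+E_{k-1,k}$ only through $\ii\big(C_1+C_2+\frac{k-3}{k-1}\big)(f_0-\tf_0)'$. In the circular case
\begin{equation}\label{e4}
\begin{gathered}
E_{00}=\tfrac\ii2(g_0-\tg_0),\qquad E_{2l,2l-1}=-\ii l\tf_0',\\
E_{3l,3l}=-\tfrac l2(f_1+\tf_1)''+\tfrac1{12}(g_0+\tg_0)'''.
\end{gathered}
\end{equation}

Thus $\pi L_PX$ determines first $f_0$, then $g_j$ and $f_{j+1}$ for $j\ge1$, and finally $f_1$ and $g_0$. Induction on weight, as in [Ko1], solves \eqref{rule} uniquely for complex $F$ as well. It also shows that a coefficient of $F^*$ of weight $n$ is a polynomial of degree at most $n$ in the coefficients of $F-P$. If $F_0$ is in normal form, then $R=\frac d{dt}(F_0+tH)^*|_{t=0}$ is determined by
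\begin{equation}\label{lin}
R=H-L_{F_0}X,\qquad\pi R=0,\qquad X\in\X.
\end{equation}

Each term of $L_FX$ is built from one coefficient of $X$ and several monomials of $F$, which we call its \emph{factors}. The \emph{charge} of $z^i\chi^ju^m$ is $i-j$. We give $f_j$ and $g_j$ the charges $j-1$ and $j$, and $\tf_j,\tg_j$ the opposite ones. Charges then add in every term.

\section{Gevrey estimates for arbitrary models}

Fix positive numbers $\sigma\le\sigma'$ and $s$, with $\sigma=\sigma'$ if $k$ is even, such that
\begin{equation}\label{wts}
(k-l)\sigma+l\sigma'=1+s.
\end{equation}
We use two gradings of the monomials $z^i\chi^ju^m$, in which $w$ is counted as $u$:
$$\nu_+=\sigma i+\sigma'j+sm,\qquad\nu_-=\sigma'i+\sigma j+sm.$$
For a monomial of $f$ put $e_\pm=\nu_\pm-\nu_\pm(z)$, and for a monomial of $\tf$ put $e_\pm=\nu_\pm-\nu_\pm(\chi)$. For $g,\tg$ and for series such as $F,H,R$ put $e_\pm=\nu_\pm-1-s$. The \emph{excess} of the monomial is $e=\min(e_+,e_-)$. By \eqref{wts}, all monomials of $P$ have $e\ge0$.

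For $0\le\theta\le1$ and a series whose monomials have $e\ge\theta$, let
$$\|\cdot\|_\theta=\sum\frac{|\text{coefficient}|}{\Gamma(1+e-\theta)}.$$
This norm is equivalent to the sum of the two norms formed with $e_+$ and $e_-$, and it is finite on convergent series. Let $\V_\theta$ be the Banach space of series $H$ of finite norm with terms of weight $\ge W$ only. Let $\X_\theta$ be the corresponding space of quadruples, in which $g,\tg$ have weight $\ge W$ and $f,\tf$ have weight $\ge W-k+1$. We fix $W>4k$ so large that all these monomials have $e\ge2$.

The first lemma estimates the terms of a Taylor expansion.

\begin{lemma}\label{taylor}
Let $\nu$ be $\nu_+$ or $\nu_-$, let $\kappa\ge0$, and let
$$S=V_1\cdots V_n\,\partial_{\zeta_1}\cdots\partial_{\zeta_n}V_0,\qquad\zeta_r\in\{z,\chi,u\},\quad n\ge1.$$
Attach the number $\xi=\nu-\kappa$ to the monomials of $V_0$ and $S$, and the number $\xi=\nu-\nu(\zeta_r)-1$ to those of $V_r$, $r\ge1$. Suppose that $\xi\ge0$ throughout. Let $|\cdot|_\theta$ be the $\ell^1$ norm with weights $1/\Gamma(1+\xi-\theta)$ for $V_0$ and $S$, and $1/\Gamma(2+\xi-\theta)$ for the other $V_r$. Then
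$$|S|_\theta\le C^n\prod_{r=0}^n|V_r|_{\theta_r},$$
with $C$ depending only on $\nu$ and $\kappa$, in each of the following cases.

{\rm(a)} One $V_r$ has $\xi\ge\theta$ and $\theta_r=\theta$, and the other $\theta_r$ are zero.

{\rm(b)} Two of the $V_r$ have $\xi\ge\theta$, and all $\theta_r$ are zero.
\end{lemma}

\begin{proof}
It is enough to consider monomials $V_r$, with numbers $\xi_r$. The number of $S$ is $n+\sum\xi_r$, and differentiation produces a factor at most $C^n(1+\xi_0)^n$. Put $G(\xi)=\Gamma(1+n+\xi)/n!$. Then
$$(1+\xi)^n\Gamma(1+\xi)\le n!\,G(\xi),\qquad\Gamma(2+\xi)\le G(\xi).$$
Since $\log G$ is convex and $G(0)=1$, we have $\prod G(\xi_r)\le G(\sum\xi_r)$. This proves the estimate for $\theta=0$. Replacing one $\xi_r$ by $\xi_r-\theta$ proves (a). For (b) use in addition
$$G(\xi)G(\xi')\le G(\theta)G(\xi+\xi'-\theta)\le(n+1)G(\xi+\xi'-\theta),$$
which holds for $\xi,\xi'\ge\theta$ by the same convexity.
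\end{proof}

If $F$ or $g$ serves as an increment of $u$, then $\xi=e_\pm$. If $f$ or $\tf$ serves as an increment of $z$ or $\chi$, then $\xi=e_\pm-1$. In both cases $|\cdot|_\theta$ is dominated by $\|\cdot\|_\theta$. Because of the factor $1/n!$ in Taylor's formula, the estimates can be summed over $n$. In particular $L_{F_0}:\X_\theta\to\V_\theta$ is bounded for every polynomial $F_0$ whose monomials have $e\ge0$, and it depends continuously on the coefficients of $F_0$.

\begin{lemma}\label{model}
Let $H\in\V_\theta$. The estimate $\|X\|_\theta\le C\|H\|_\theta$ holds

{\rm(a)} for the solution of $\pi'L_PX=\pi'H$ with $f_0=\tf_0=0$, if $l<\frac k2$;

{\rm(b)} for the solution of $\pi L_PX=\pi H$, if $\sigma=\sigma'$.
\end{lemma}

\begin{proof}
Say that $h=\sum h_mu^m$ has \emph{index} $t$ if $\sum|h_m|/\Gamma(1+sm+t)<\infty$. It then has every larger index. Since $\Gamma(2+y)=(1+y)\Gamma(1+y)$, differentiation is bounded from index $t$ to index $t+1+s$, uniformly over the indices which occur below. For each fixed $t$, integration from $0$ is bounded in the opposite direction. For $\theta=0$ our norms prescribe the following indices, and the same ones for the conjugates:
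\begin{equation}\label{index}
\begin{gathered}
H_{ij}:\ \sigma i+\sigma'j-1-s\quad(i\ge j),\qquad g_j:\ \sigma j-1-s,\\
f_j:\ \sigma(j-1)\quad(j\ge1),\qquad f_0:\ -\sigma'.
\end{gathered}
\end{equation}
For general $\theta$ all indices are lowered by $\theta$.

If $\sigma=\sigma'$, then in each equation of Section 2 for $\pi L_PX$ all terms have the same index. Solving them in the order described there, which takes finitely many integrations, proves (b). In case (a) the same is true of \eqref{e1} and \eqref{e2}, except for the terms $f_{k+1},g_k'$ in \eqref{e2}. These are already known from \eqref{e1}, and their index $k\sigma-\theta$ does not exceed the required $1+s-\theta$.
\end{proof}

We now pass to the nonlinear equation. The linear estimate is allowed to lose $\theta$, provided the rest of the normal form gains as much.

\begin{proposition}\label{nonlin}
Let an invertible formal transformation $T$ take a real analytic hypersurface $M$ into a normal form $F^*$. Let $0\le\theta\le\min(1,s)$ and $F_0=P+cuz\chi$, where $c=0$ unless $\sigma+\sigma'=1$. Assume:

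{\rm(i)} every monomial of $F^*-F_0$ other than a power of $u$ has $e\ge\theta$;

{\rm(ii)} with $c$ replaced by $\varepsilon^2c$, the solution of $\pi L_{F_0}X=\pi H$ satisfies $\|X\|_0\le C\|H\|_\theta$ for $H\in\V_\theta$, uniformly for small $\varepsilon$.

Then $T$ and $F^*$ are Gevrey of order $\max(\sigma',s)$.
\end{proposition}

\begin{proof}
Apply to $M$ a Taylor polynomial of $T$ of high degree. We may then assume that $M$ is given by $F=\psi(u)+Q+H$ and that $F^*=\psi(u)+Q+R$. Here $\psi=O(u^2)$ and $Q$ are polynomials, $Q(0,0,u)=0$, the series $H,R$ have weight $\ge W$, and $H$ converges.

The monomials of $\psi$ may have negative excess, so we remove $\psi$ from the arguments of the unknowns. Let $\phi(w)=w+\ii\psi(w)$ and write $f(z,w)=\hat f(z,\phi^{-1}(w))$, and similarly for $g$. Then
$$f(z,u+\ii F)=\hat f(z,u+\ii\Psi),\qquad\Psi=(Q+H)\,\omega(u,Q+H),$$
where $\omega$ converges and $\omega(0,0)=1$. Multiplication by $u$ or by $Q+H$ raises the excess by at least $s$. Hence, by (i), all monomials of $\Psi-F_0$ have $e\ge\theta$. We treat $\tf,\tg$ in the same way, using $w-\ii\psi(w)$, and obtain a series $\tilde\Psi$.

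Expand \eqref{rule} by Taylor's formula. It takes the form
\begin{equation}\label{fix}
R+L_{F_0}\hat X=H+\mathcal K(\hat X,R),\qquad\pi R=0,
\end{equation}
where $\mathcal K(0,0)=0$. The terms of $\mathcal K$ are of three kinds.

First, there are terms linear in $\hat X$ which contain $Q-F_0$, $\Psi-F_0$ or $\tilde\Psi-F_0$. They are estimated in $\V_\theta$ by Lemma \ref{taylor}(a).

Second, there are the terms in the expansion of $Q+R$ which are at least quadratic in $(\hat X,R)$. They are estimated in $\V_\theta$ by Lemma \ref{taylor}(b), since the unknowns have $e\ge2$.

Third, there is $\psi(u+\frac12(g+\tg))-\psi(u)$. Each of its terms is divisible by $u(g+\tg)$ or by $(g+\tg)^2$. Multiplication by $u$ is bounded from $\V_0$ to $\V_\theta$, because $\theta\le s$. The product is bounded from $\V_0\times\V_0$ to $\V_\theta$, because $\Gamma(1+y)\Gamma(1+y')\le\Gamma(1+y+y')$.

Now replace $F$ by $\varepsilon^{-k}F(\varepsilon z,\varepsilon\chi,\varepsilon^ku)$. This commutes with normalization and replaces $c$ by $\varepsilon^2c$. As $\varepsilon\to0$, the coefficients of $\psi$ and the norms $\|\cdot\|_\theta$ of $H$, $Q-F_0$, $\Psi-F_0$, $\tilde\Psi-F_0$ tend to zero. So on the ball of radius $\rho\le1$ in $\X_0\times\V_0$, the map $\mathcal K$ takes values in $\V_\theta$ and has Lipschitz constant $C\rho+o(1)$.

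By (ii), the linear part of \eqref{fix} has a bounded solution operator $\V_\theta\to\X_0\times\V_0$. For small $\rho$ and then small $\varepsilon$, the contraction principle solves \eqref{fix} in the ball. By uniqueness this is the formal solution. Its coefficients are $O(\Gamma(1+e))$, and $e\le n\max(\sigma',s)$ in degree $n$. The convergent changes of variables made above preserve the Gevrey order.
\end{proof}

For a normal form $F^*$ let
$$\lambda(F^*)=\max\frac{k-i-j}{i+j+k(m-1)},$$
where the maximum is over the monomials $z^i\chi^ju^m$ of $F^*$ with $0<i+j<k$. We put $\lambda(F^*)=0$ if there are none. These monomials have $i,j,m\ge1$, so that $\lambda(F^*)\le\frac{k-2}2$.

\begin{corollary}\label{indiv}
If $T$ takes a real analytic hypersurface into a normal form $F^*$, then $T$ and $F^*$ are Gevrey of order $s=\max\big(\lambda(F^*),\frac1{k-1}\big)$.
\end{corollary}

\begin{proof}
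Take $\sigma=\sigma'=\frac{1+s}k\le s$ and $c=\theta=0$. The excess of $z^i\chi^ju^m$ satisfies $ke=s(i+j+k(m-1))-(k-i-j)$. This gives (i) in Proposition \ref{nonlin}, and Lemma \ref{model}(b) gives (ii).
\end{proof}

\section{Gevrey estimates for models of odd type}

The only monomial which gives $\lambda=\frac{k-2}2$ is $uz\chi$. We now compute its effect more precisely. Let $l<\frac k2$ and $F_0=P+cu^\mu z\chi$, with $\mu\ge1$. Given $f_0,\tf_0$, there is a unique $X\in\X$ with these coefficients such that $E=L_{F_0}X$ satisfies $\pi'E=0$. We call it the \emph{completion} of $(f_0,\tf_0)$. The first lemma holds for both parities of $k$.

\begin{lemma}\label{compl}
The completion has the form
$$f=f_0+f_1z+f_2z^2+f_kz^k,\qquad g=g_0+g_1z+g_{k-1}z^{k-1},$$
and symmetrically for $\tf,\tg$. The coefficients $f_2,g_1$ are proportional to $c$. The coefficients $f_k,g_{k-1}$ are independent of $c$ and vanish unless $l=1$. These four do not depend on $f_0$. The coefficients of charge zero vanish unless $k=2l+1$, and then they are proportional to $c^{l+1}$. Every term $c^nz^i\chi^ju^m$ of $E$ which comes from a coefficient of nonzero charge satisfies, for some integer $p\ge0$,
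\begin{equation}\label{level}
i+j=kp+2n-1,\qquad|i-j|\le p(k-2l)+1.
\end{equation}
\end{lemma}

\begin{proof}
We look for a solution of the stated form. For any such $X$, \eqref{level} holds with $p$ the number of factors from $P$, where $f_k,g_{k-1}$ and their conjugates count as one such factor. Note that \eqref{level} implies $\min(i,j)\ge pl+n-1$.

Coefficients of charge zero do not contribute to $E_{j0}$ or $E_{k-l+j,l}$ with $j\ge1$. By \eqref{level}, the only ones among these which can be nonzero are $E_{10}$ and $E_{k-l+1,l}$, with $n=1$, and, if $l=1$, also $E_{k-1,0}$ and $E_{2k-2,1}$, with $n=0$. By \eqref{e1} they are annihilated by successive choices of $g_{k-1},f_k,g_1,f_2$. All four have the largest charge allowed by \eqref{level}, so coefficients of negative charge do not enter them.

It remains to treat $E_{k-l,l}$, $E_{2k-2l,2l}$ and their conjugates. For these, \eqref{level} forces $2n=k+1$ and $k-2l=1$. If $k\ne2l+1$ we are done. If $k=2l+1$, counting degrees and charges shows that the coefficients of charge zero enter these equations exactly as in \eqref{e2}, without $c$. They are therefore proportional to $c^{l+1}$.
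\end{proof}

\begin{lemma}\label{cancel}
Let $k$ be odd and $\mu=1$. For a completion, the coefficients of $E$ which occur in $\pi_0$ are independent of $c$, with two exceptions.

{\rm(a)} If $k=2l+1$, then $E_{ll}$ may contain a term with $c^k$. It vanishes when $f_0=\tf_0$.

{\rm(b)} If $P$ is tubular, then $E_{k,k-1}$ and $E_{k-1,k}$ may contain terms with $c^k$. Their sum vanishes when $f_0=-\tf_0$.
\end{lemma}

\begin{proof}
In degree $i+j=k-1$, \eqref{level} allows only $n=0$. In degree $2k-1$ it allows only $n=0$ and $n=k$. If $k=2l+1$, the coefficients of charge zero contribute in degree $k-1$ only to $E_{ll}$, with the power $c^{l+1}c^l$. This gives the list of exceptions.

In both exceptional cases $P(z,\chi)=P(\chi,z)$. Consider the substitution
$$E\mapsto-E(-\chi,-z,u),\qquad f\mapsto-\tf(-z,w),\qquad g\mapsto\tg(-z,w),$$
with the symmetric rule for $\tf,\tg$. It turns $E=L_{F_0}X$ into the same identity with $-c$ in place of $c$, and it preserves the condition $\pi'E=0$. It sends $(f_0,\tf_0)$ to $(-\tf_0,-f_0)$, changes the sign of $E_{ll}$, and fixes $E_{k,k-1}+E_{k-1,k}$. So under the stated assumptions these two expressions are even in $c$. Since $k$ is odd, they contain no term with $c^k$.
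\end{proof}

For $k=2l+1$ we have $P=(z\chi)^l(z+\chi)$ and
\begin{equation}\label{pil}
\pi_0E=\big((l+1)E_{ll}+lE_{l-1,l+1},\ (l+1)E_{ll}+lE_{l+1,l-1}\big).
\end{equation}

\begin{proposition}\label{odd}
Let $k\ge5$ be odd. If $T$ takes a real analytic hypersurface of type $k$ into a normal form $F^*$, then $T$ and $F^*$ are Gevrey of order $s_k$.
\end{proposition}

\begin{proof}
Put
$$s=s_k,\qquad\delta=\frac1{k(k-2l)},\qquad\sigma=\frac{1-\delta}2,\qquad\sigma'=\frac{1+\delta}2.$$
Then \eqref{wts} holds and $\sigma'<1<s$. Let $\theta=\frac1k+\delta$ in the tubular case and $\theta=\frac1k$ otherwise. In both cases
$$\theta\le\tfrac12\big(1-(2l-1)\delta\big)=\sigma'-l\delta\le\sigma.$$
We apply Proposition \ref{nonlin}, with $c$ the coefficient of $uz\chi$ in $F^*$.

A monomial $z^i\chi^ju^m$ of $F^*-F_0$ which is not a power of $u$ has $i,j\ge1$. If $m=0$, then $i+j>k$ and $e\ge k\sigma+\sigma'-1-s=\sigma'-l\delta$. If $m\ge1$, it is a proper multiple of $uz\chi$, so $e\ge\sigma$. This proves (i).

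For (ii) let $c$ be small. By a Neumann series, Lemma \ref{model}(a) holds for $L_{F_0}$ in place of $L_P$. So we may assume $\pi'H=0$, and completion is bounded in each of the norms used. It remains to solve $\pi_0E=\pi_0H$ with $f_0,\tf_0$ of index $-\sigma'$. By \eqref{index}, for $i+j=k-1$ the series $H_{ij}$ has index
\begin{equation}\label{ind2}
-\sigma'+\tfrac12\Big(\frac1k+\delta-\delta|i-j|\Big)-\theta\ \le\ -\sigma'.
\end{equation}
If $P$ is generic and $k\ne2l+1$, then $\pi_0E=\Sigma_0(f_0,\tf_0)$ by Lemma \ref{cancel}, and \eqref{ind2} suffices. In the other two cases write $(f_0,\tf_0)=(h_+,h_+)+(h_-,-h_-)$.

Let $k=2l+1$, so that $\delta=\theta=\frac1k$. The difference of the two conditions \eqref{pil} reads $2lh_-=H_{l-1,l+1}-H_{l+1,l-1}$. By \eqref{ind2}, $h_-$ has index $-\sigma'-\theta$. The completion of $(h_-,-h_-)$ thus lies in $\X_\theta$, and after subtracting its image we still have $H\in\V_\theta$. By Lemma \ref{cancel}(a), the equation for $h_+$ is the same as for $c=0$. So $h_+$ has index $-\sigma'$, by \eqref{ind2}.

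Let $P$ be tubular. By \eqref{e3} and \eqref{ind2}, $h_+$ has index $-\sigma'+\delta-\theta=-\sigma'-\frac1k$. After subtracting the image of the completion of $(h_+,h_+)$ we have $H\in\V_{1/k}$. Then $H_{k,k-1}$ and $H_{k-1,k}$ have index
$$k-\sigma'-1-s-\tfrac1k=-\sigma'+1+s.$$
By Lemma \ref{cancel}(b), $h_-'$ is a constant multiple of their sum. Hence $h_-$ has index $-\sigma'$. All the operations used are bounded uniformly for small $c$, and (ii) follows.
\end{proof}

\section{Divergent normal forms}

Consider a family of series \eqref{F} with a fixed model, depending affinely on finitely many complex parameters. We say that it has \emph{order at least} $s$ if for no $s'<s$ the normal forms satisfy a Gevrey estimate of order $s'$ uniformly on the unit polydisc. By Cauchy's inequalities, a uniform estimate passes to all Taylor coefficients with respect to the parameters. So for a family $F_0+tH$, with $F_0$ in normal form, it is enough to find large Taylor coefficients in the solution $R$ of \eqref{lin}.

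In this section $x=z\chi$, and $m$ is a sufficiently large integer.

We shall need the leading behaviour in $m$ of certain coefficients. Let $l<\frac k2$ and $F_0=P+cu^\mu x+\beta z^k\chi$. Suppose that $f_0,\tf_0$ are multiples of $w^m$ at $c=\beta=0$, and that $X$ is found from linear conditions on $E=L_{F_0}X$, order by order in $c,\beta$. By weighted homogeneity each monomial in $c,\beta,z,\chi$ comes with a single power of $u$, so we may put $u=1$. Replace $z,\chi,c,\beta$ by $\rho z,\rho\chi,\rho^{k-2}c,\rho^{-1}\beta$, where $\rho^k=1/(\ii m)$. Then $\ii F_0$ becomes $\Phi/m$, where $\Phi=P+cx+\beta z^k\chi$. As $m\to\infty$, we have $(1\pm\Phi/m)^{m+\mathrm{const}}\to e^{\pm\Phi}$ and $\partial_uF_0\to0$. Therefore $\rho^{1-k}L_{F_0}$ tends, coefficient by coefficient, to the operator
\begin{equation}\label{symbol}
\E=e^{\Phi}(\Phi_zA+B)+e^{-\Phi}(\Phi_\chi\tA+\tB).
\end{equation}
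Here $A(z),\tA(\chi),B(z),\tB(\chi)$ are the rescaled $f$, $\tf$, $\frac\ii2\rho^{1-k}g$, $-\frac\ii2\rho^{1-k}\tg$.

In both applications below, at each order in $c,\beta$ we solve a finite linear system. It consists of equations \eqref{e1} and \eqref{e2}, and possibly one equation giving $\tf_0$ directly. In the limit $d/du$ becomes a nonzero constant, and the system remains nonsingular. So the rescaled solutions converge to the solution of the same conditions for $\E$. In particular, suppose that the coefficient of $c^n\beta^j$ times a monomial of degree $k-1$ in $z,\chi$ equals $\tau\ne0$ in $\E$. Then the corresponding coefficient of $E$ is
\begin{equation}\label{asym}
q(m)=\tau\,(\ii m)^{((k-2)n-j)/k}\,(1+o(1)).
\end{equation}

\begin{proposition}\label{even}
Let $k=2r$ and $\mu\ge1$. Suppose that either $P$ is circular and $H=u^mz^2x^r$, or
\begin{equation}\label{open}
l=1,\qquad r|a_r|\ne(r+1)|a_{r+1}|,
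\end{equation}
and $H=u^mz^{k-2}\chi$. Then the family $P+cu^\mu x+tH$ has order at least $(r-1)/b$, where $b=1+r(\mu-1)$.
\end{proposition}

\begin{proof}
Let $F_0=P+cu^\mu x$ with $c\ne0$. In the circular case take $X=(z^3h(w),0,0,0)$. Then $L_{F_0}X=z^2(rx^r+cu^\mu x)h(u+\ii F_0)$, and \eqref{lin} reduces to the single equation
$$rh+\frac{\ii^{r-1}c^ru^{\mu r}}{(r-1)!}\,h^{(r-1)}=u^m.$$
Hence $h=\sum h_ju^{m+bj}$, with $h_0=\frac1r$ and $r|h_{j+1}|=|c|^r\binom{m+bj}{r-1}|h_j|$. So $|h_j|\ge C^{-j-1}(j!)^{r-1}$. Since $R_{31}=-cu^\mu h$, the claim follows.

Now assume \eqref{open}. It implies that $P$ is generic. Since $\pi'H=0$, the solution $X$ is a completion. By Lemma \ref{compl}, the part of $E$ of degree $k-1$ is, up to harmonic terms,
$$P_zf_0+P_\chi\tf_0+c^rx^{r-1}\big(z\,D\tf_0+\chi\,\bar Df_0\big),\qquad Du^m=q(m)u^{m+b}.$$
To find $q$, put $c=1$, $\beta=0$ and $\tA_0=1$ in \eqref{symbol}. The conditions $\E_{j0}=0$ give $B=-z-z^{k-1}$. The conditions $\E_{2k-2,1}=\E_{k1}=0$ give $(k-1)A_k=2$ and $(k-1)A_2+A_k=4$. Thus $A_2=(4k-6)/(k-1)^2$. The required $\tau$ is the coefficient of $x^{r-1}$ in $e^x(A_2x-1)+e^{-x}$, that is,
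$$\tau=\frac{(r-1)A_2-1-(-1)^r}{(r-1)!}.$$
It is nonzero because $0<(r-1)A_2<2$. By \eqref{asym}, $|q(m)|\ge m^{r-1}/C$ for large $m$.

Write $(f_0,\tf_0)=\sum v_ju^{m+bj}$ with $v_j\in\mathbb C^2$. The equation $\pi_0E=\pi_0H$ gives $v_0\ne0$ and
$$\Sigma_0v_{j+1}=-c^r\begin{pmatrix}ra_r&(r+1)\bar a_{r+1}\\(r+1)a_{r+1}&ra_r\end{pmatrix}\begin{pmatrix}\bar q(m+bj)&0\\0&q(m+bj)\end{pmatrix}v_j.$$
The first matrix is invertible by \eqref{open}, so $|v_j|\ge C^{-j-1}(j!)^{r-1}$.

Finally, $E_{3k-3,2}$ is independent of $c$, by \eqref{level}. From \eqref{e1} we have $g_{k-1}=2\ii\tf_0$ and $(k-1)f_k=2\ii\tf_0'$. The contributions of $\tf_0$ and $g_{k-1}$ to $E_{3k-3,2}$ cancel, and that of $f_k$ is $-2\tf_0''$. Hence $R_{3k-3,2}=2\tf_0''$, and symmetrically $R_{2,3k-3}=2f_0''$. So $R$ has the required growth.
\end{proof}

For odd $k$ the cancellation in Lemma \ref{cancel}(a) has to be broken by a second monomial.

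\begin{proposition}\label{oddlow}
Let $k=2l+1\ge5$ and $P=x^l(z+\chi)$. The family
$$P+cux+\beta z^k\chi+tu^mx^l$$
has order at least $s_k$.
\end{proposition}

\begin{proof}
The polynomial $F_0=P+cux+\beta z^k\chi$ is in normal form. For a given $f_0$, determine the rest of $X$ by
\begin{equation}\label{sys}
\pi'E=0,\qquad E_{l+1,l-1}=E_{l-1,l+1},\qquad\text{where }E=L_{F_0}X.
\end{equation}
For $c=\beta=0$ the second condition reads $l\tf_0=lf_0$, so there is a unique solution. Put $\Sigma f_0=(l+1)E_{ll}+lE_{l-1,l+1}$. By \eqref{pil}, equation \eqref{lin} with $H=u^mx^l$ becomes
\begin{equation}\label{scalar}
\Sigma f_0=(l+1)u^m.
\end{equation}

\emph{Step 1: $E_{l-1,l+1}=lf_0$.} The factor $z^k\chi$ does not occur in $E_{ij}$ for $i\le l$. The equations $E_{0j}=0$ give $\tg_j=0$ for $j\ge2$. A term of $E_{l,l+1+j}$ with $j\ge2$ has at most one factor from $P$, so it comes from a coefficient of charge $\le-2$. By induction on weight these equations give $\tf_j=0$ for $j\ge3$. The only remaining contribution to $E_{l-1,l+1}$ is that of $P_zf_0$.

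\emph{Step 2: the extreme terms of $\Sigma$.} Write $\Sigma=\sum\beta^jc^n\Sigma_{jn}$. Then $\Sigma_{00}=2(l+1)^2+l^2$, and $\Sigma_{jn}$ raises the degree in $u$ by $b=(2n+j)/k$. We claim that
\begin{equation}\label{b}
b\le2+(k-2)j\qquad\text{whenever }\Sigma_{jn}\ne0.
\end{equation}
To a monomial of degree $d$ in $u$ or $w$ and of charge $\gamma$ we assign two heights. They are $h_\pm=d\pm\gamma$ for monomials of $f,\tf$, and $h_\pm=d\pm\gamma-1$ for all others. Heights add in every term of $L_{F_0}X$. The factors $zx^l$, $\chi x^l$, $ux$, $z^k\chi$ have heights
$$(0,-2),\qquad(-2,0),\qquad(0,0),\qquad(k-2,-k).$$
Let $h=\max(h_+,h_-)$. Here $\iota_j=0$ and $a_{k-2l}=0$. So each of the equations \eqref{e1}, \eqref{e2} and $E_{l+1,l-1}=l\tf_0$ for the model relates monomials with the same $h$. By induction on $n+j$, if $f_0=w^m$, then the terms of $X$ and $E$ which contain $\beta^j$ have $h\le m+1+(k-2)j$. As $x^lu^{m+b}$ has $h=m+b-1$, this proves \eqref{b}.

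For $\beta=0$, Lemma \ref{cancel} gives $\tf_0=f_0$ and then $\Sigma_{0n}=0$ for $n>0$. With \eqref{b}, we conclude that every nonzero $\Sigma_{jn}$ other than $\Sigma_{00}$ has $b\le kj$. Equality is possible only for $j=1$ and $n=N=\frac{k^2-1}2$. Write $\Sigma_{1N}u^m=q(m)u^{m+k}$. In the solution of \eqref{scalar}, the coefficient of $(\beta c^N)^j$ is therefore exactly
\begin{equation}\label{prod}
(l+1)(-1)^j\,\Sigma_{00}^{-j-1}\,q(m)q(m+k)\cdots q(m+(j-1)k)\,u^{m+kj}.
\end{equation}

Let $\tau$ be the coefficient of $\beta c^Nx^l$ in \eqref{symbol}, for the solution of \eqref{sys} with $A_0=1$. Suppose that $\tau\ne0$. Since $((k-2)N-1)/k=ks_k$, formula \eqref{asym} gives $|q(m)|\ge m^{ks_k}/C$ for large $m$. The coefficient in \eqref{prod} is then at least $C^{-j-1}(j!)^{ks_k}$ in modulus. By Step 1, $R_{l-1,l+1}=-lf_0$, and the proposition follows. It remains to prove that $\tau\ne0$.

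Only terms with $h=m+1+(k-2)j$ matter for $\tau$. By additivity of heights they form a closed system, with the following rules. In equations of positive charge we drop the factor $\chi x^l$ and the unknowns of negative charge. In equations of negative charge we drop the factors $zx^l$, $z^k\chi$ and the unknowns of positive charge. In $\E_{ll}$ we drop all of these. Each unknown now carries a single power of $c$, and we put $c=1$.

Let $U=1/l!$. Then
$$\E_{ll}=U\Omega,\qquad\Omega=lA_1+B_0+(-1)^l(\tB_0-l\tA_1).$$
The vanishing of $\E_{l+1,l}$, $\E_{l,l+1}$, $\E_{2l+2,2l}$, $\E_{2l,2l+2}$ reads
\begin{equation}\label{four}
\begin{aligned}
(l+1)A_1+l\tA_1+B_0-\tB_0&=-y_1,\\
lA_1+(l+1)\tA_1+B_0-\tB_0&=-y_2,\\
(l+1)A_1-l\tA_1+\tfrac12(B_0+\tB_0)&=-y_3,\\
lA_1-(l+1)\tA_1+\tfrac12(B_0+\tB_0)&=-y_4,
\end{aligned}
\end{equation}
where the $y_i$ are the contributions of the unknowns of nonzero charge. Let $K_j^\pm(z)$ be the coefficient of $\chi^j$ in $\exp\big(\pm(x+zx^l+\beta z^k\chi)\big)$. The equations $\E_{j0}=0$ give $B=B_0-(z+\beta z^k)\tA_0$. The equations $\E_{jl}=0$, $j>l$, say that
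\begin{equation}\label{div}
(K_l^+)'A+K_l^+B+K_l^-(\tB_0-l\tA_1)-(l+1)K_{l+1}^-\tA_0
\end{equation}
has degree at most $l$ in $z$. At $\beta=0$ we have
$$K_{l-1}^\pm=(\pm1)^{l-1}lUz^{l-1},\quad K_l^\pm=\pm z^{l+1}+(\pm1)^lUz^l,\quad K_{l+1}^-=z^{l+2}+\frac{(-z)^{l+1}}{(l+1)!},$$
and $\partial_\beta K_j^\pm=\pm z^kK_{j-1}^\pm$.

\emph{Step 3: order zero in $\beta$.} Here $A_0=\tA_0=1$, $B_1=\tB_1=-1$, and $A_2=-\tA_2=\eta$, where $\eta=\frac{l+2}{l+1}$. Substitution in \eqref{symbol} gives
$$(y_1,y_2,y_3,y_4)=\big(\alpha,\ (-1)^l\alpha,\ \alpha',\ -(-1)^l\alpha'\big),$$
where $\alpha$ is the coefficient of $x^l$ in $e^x(\eta x-1)+e^{-x}$, and $\alpha'$ is the coefficient of $x^{l+1}$ in $xe^x(\eta x+l+1)+e^{-x}(l-x)$. Explicitly,
$$
(\alpha,\alpha')=
\begin{cases}
U\big(\frac{l(l+2)}{l+1},\ 2l\big),&l\text{ even},\\[3pt]
U\big(\frac{l^2-2}{l+1},\ \frac{2l^2+6l+2}{l+1}\big),&l\text{ odd}.
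\end{cases}
$$
From \eqref{four}, $A_1=-\alpha'$ for even $l$ and $A_1=-\alpha$ for odd $l$. In both cases $A_1<0$ and $\Omega=0$.

\emph{Step 4: order one in $\beta$.} A dot denotes the coefficient of $\beta$, and undotted letters keep their values from Step 3. Put $z_0=lU/(l+1)$. Using $\Omega=0$, we find that the coefficient of $\beta$ in \eqref{div} is, up to terms of degree $\le l+1$,
$$(l+1)z^{l-1}(z+z_0)\dot A-(l+2)\dot{\tA}_0z^{l+2}+z^{3l}Y(z),$$
where
$$Y(z)=2l^2UA_1+U\big[l(3l\eta-1)+(-1)^l(l+1)-1\big]z-(l+2)z^2.$$
The bracket is positive and $A_1<0$, so all three terms of $Y(-z_0)$ are negative. Solving the equations from the top degree down, we obtain
$$\dot A_3=-\frac{(-z_0)^{2l-3}\,Y(-z_0)}{l+1}\ne0,\qquad\dot A_2=\eta\dot{\tA}_0-z_0\dot A_3.$$
The second condition in \eqref{sys} gives $l\dot{\tA}_0+\dot A_3/(l-2)!=0$, that is, $\dot{\tA}_0=-(l-1)U\dot A_3$.

The factor $z^k\chi$ has charge $2l>2$, so it does not enter \eqref{four} directly. Hence $\dot y_2=\dot y_4=0$, and
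$$\dot y_1=\alpha\dot{\tA}_0-lUz_0\dot A_3,\qquad\dot y_3=\alpha'\dot{\tA}_0-(2l+1)Uz_0\dot A_3+\frac{\dot A_3}{(2l-1)!}.$$
By \eqref{four}, $\dot\Omega=(l+1)\dot y_1-\dot y_3$ for even $l$, and $\dot\Omega=\frac12(\dot y_3-\dot y_1)$ for odd $l$. With $\omega=(l!)^2/(2l-1)!\in(0,1)$ this gives
$$
-\frac{\dot\Omega}{U^2\dot A_3}=
\begin{cases}
l^3-\frac{l(2l+1)}{l+1}+\omega,&l\text{ even},\\[3pt]
\frac12\Big(l+\frac{(l-1)(l^2+6l+4)}{l+1}-\omega\Big),&l\text{ odd}.
\end{cases}
$$
Both numbers are positive for $l\ge2$. Thus $\tau=U\dot\Omega\ne0$.
\end{proof}

The return from complex families to real hypersurfaces follows the argument of [PM].

\begin{lemma}\label{dich}
Let $\mathcal A$ be a finite dimensional affine space of real convergent series \eqref{F} with a fixed model. If $F^*$ is Gevrey of order $s'$ for all $F$ in a subset of $\mathcal A$ of positive Lebesgue measure, then the Gevrey estimate of order $s'$ holds uniformly on bounded subsets of the complexification of $\mathcal A$.
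\end{lemma}

\begin{proof}
The estimate holds with a single constant on some compact set $\mathcal S$ of positive measure. For such a set and any complex ball $\mathcal B$, there is a constant $C$ such that $\sup_{\mathcal B}|q|\le C^{\deg q}\sup_{\mathcal S}|q|$ for all polynomials $q$. This is the Remez inequality of [BG] combined with Bernstein's estimate in the complex domain. Apply it to the coefficients of $F^*$ of degree $n$, which are polynomials of degree at most $kn$ on $\mathcal A$.
\end{proof}

\section{The optimal order and applications}

We call a hypersurface pseudoconvex if its Levi form does not change sign near the given point. Its type is then even.

\begin{theorem}\label{main}
Let $M\subset\mathbb C^2$ be a real analytic hypersurface of type $k\ge4$ at a point. Every normal form of $M$ at this point, and every formal transformation into normal form, is Gevrey of the order $s_k$ given by \eqref{sk}. If $M$ is pseudoconvex, they are Gevrey of order $\frac{k-2}{k+2}$.

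These orders are optimal. For each $k\ge4$ there is a real polynomial $F$ of type $k$ for which neither $F^*$ nor the transformation into $F^*$ is Gevrey of any order less than $s_k$. For each even $k\ge4$ there is a pseudoconvex polynomial hypersurface for which neither is Gevrey of any order less than $\frac{k-2}{k+2}$.
\end{theorem}

\begin{proof}
The first assertion is Corollary \ref{indiv} for even $k$ and Proposition \ref{odd} for odd $k$.

Let $M$ be pseudoconvex. After a polynomial change of coordinates, $F$ agrees with $F^*$ to high order. The Levi form is a positive multiple of
$$\Lambda=(1+F_u^2)F_{z\bar z}+F_{uu}|F_z|^2-2\re\big((F_u+\ii)F_{zu}F_{\bar z}\big).$$
In this proof, give $u$ the weight $\frac{k-2}2$. Let $d\le k$ be the least weight of a monomial of $F$ divisible by $z\bar z$. All monomials of $F_z$ have weight $\ge d-1$. Hence the part of $\Lambda$ of lowest weight is the part of $F_{z\bar z}$ of weight $d-2$. If $d<k$, this part is $u$ times a nonzero polynomial in $z,\bar z$, and $\Lambda$ changes sign. So $d=k$.

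It follows that each monomial in the definition of $\lambda(F^*)$ has either $m\ge2$, or $m=1$ and $i+j\ge\frac{k+2}2$. Therefore $\lambda(F^*)\le\frac{k-2}{k+2}$. Since also $\frac1{k-1}\le\frac{k-2}{k+2}$, Corollary \ref{indiv} gives the second assertion.

For optimality, let $\mathcal A$ be a finite dimensional affine space of real polynomials with a fixed model, whose complexification contains a family of order at least $s$. Apply Lemma \ref{dich} to a sequence $s'\uparrow s$. For almost every $F\in\mathcal A$, the series $F^*$ is not Gevrey of any order less than $s$. The same holds for the transformation, since $F^*$ is obtained from it and from $F$ by composition and inversion. Proposition \ref{even} with $\mu=1$ and Proposition \ref{oddlow} provide such families with $s=s_k$.

Proposition \ref{even} with $\mu=2$ gives $s=\frac{k-2}{k+2}$ for the space
$$F=|z|^k+cu^2|z|^2+2\re\big(tu^mz^2|z|^k\big),\qquad c\in\mathbb R,\quad t\in\mathbb C.$$
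Here $\Lambda=\frac{k^2}4|z|^{k-2}+cu^2$ up to terms of higher weight. So all these hypersurfaces with $c>0$ are pseudoconvex, and they form a set of positive measure.
\end{proof}

The argument applies in particular to the space of all real polynomials of bounded degree with a given model.

\begin{corollary}\label{typical}
Suppose that $P$ is circular, or that $k$ is even and \eqref{open} holds, or that $k=2l+1$. Let $d$ be sufficiently large. Then for almost every real polynomial $F$ of degree at most $d$ with model $P$, the normal form $F^*$ is Gevrey of order $s_k$ and of no smaller order.
\end{corollary}

For even $k$, condition \eqref{open} holds on an open dense set of models.

Our last application concerns the hypersurfaces of [KZ2]. It is recorded there, as an observation of Kol\'a\v r, that normalizing the real defining function leads to a singular differential equation. Lemma \ref{dich} turns this into divergence for every model with $l\ge2$.

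\begin{corollary}
For every model with $l\ge2$ there is a real analytic hypersurface which has constant type along the curve $\{z=0,\ v=0\}$ and whose normal form $F^*$ diverges.
\end{corollary}

\begin{proof}
Let $F_0=P+\beta z^k\chi$ with $\beta\ne0$, and let $H=z^{5k}\chi^l/(1-u)$. For $X=(f,0,0,0)$ with $f=O(z^{4k})$, equation \eqref{lin} reduces to
$$(k-l)z^{k-l-1}f+\frac{k\,\ii^{l-1}\beta^l}{(l-1)!}\,z^{kl-1}\,\partial_u^{l-1}f=\frac{z^{5k}}{1-u}.$$
Its solution is
$$f=\frac{z^{4k+l+1}}{k-l}\sum_{n\ge0}\big(C\beta^lz^{k(l-1)+l}\big)^n\,\partial_u^{n(l-1)}\frac1{1-u},\qquad C\ne0,$$
which diverges. The coefficient of $\chi$ in $R$ is $-k\beta z^{k-1}f$, so $R$ diverges too. By Lemma \ref{dich} with $s'=0$, the normal form of $v=P+2\re(\beta z^k\bar z+tH)$ diverges for almost all $(\beta,t)\in\mathbb C^2$. The right hand side is $P+O(|z|^{k+1})$, so the type equals $k$ along the curve.
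\end{proof}

\end{document}
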